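\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The Minkowski problem for radial measures of pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\rm d}}
\newcommand{\oh}{\overline h}
\newcommand{\X}{{\mathcal X}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Schneider associated with a decreasing function $G$ a radial measure of $C$-pseudo-cones and asked which measures arise in this way. He answered the question for $G(r)=r^q$, $q<0$. We answer it for every $G$ in his class, without homogeneity, concavity or a normalizing factor: a nonzero measure is a radial measure if and only if it is dominated by one. All nonzero finite measures occur if and only if $G(r)-G(2r)$ is unbounded. We also give a sharp criterion for uniqueness, and we describe all solutions when $\log G(e^t)$ is concave. The main tool is a comparison principle for pseudo-cones close to the apex of $C$.\\[2mm]
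{\em Keywords:} pseudo-cone, radial measure, Minkowski type theorem, comparison principle, displacement convexity\\[1mm]
2020 Mathematics Subject Classification: 52A20, 52A40, 49Q22
\end{abstract}

\section{Introduction}\label{sec1}

The variational proof of Minkowski's existence theorem (see \cite[Chap.~8]{Sch14}) has two steps. An extremum problem produces a convex body whose surface area measure is a multiple of the given measure, and a dilatation removes the factor. The second step is also available for the dual curvature measures of nonzero index, introduced by Huang, Lutwak, Yang and Zhang \cite{HLYZ16}; for negative indices, existence and uniqueness were proved by Zhao \cite{Zha17}. For the moment measures of Cordero-Erausquin and Klartag \cite{CK15}, the factor is removed by adding a constant to a convex function. If the power of the radial function in a dual curvature measure is replaced by a general function, as in \cite{ZXY18,GHWXY19}, this step is lost. The variational method then shows that some multiple of the given measure is attained, but it does not say which multiples are.

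Minkowski type problems for unbounded convex sets in a cone have been studied in \cite{Sch18,Sch24,LYZ24,AYZ26}, among other places. In \cite{Sch26}, Schneider defined the radial measures of such sets, as a counterpart to moment measures. They depend on a decreasing function $G$, of which very little is required. He asked for necessary and sufficient conditions for a measure to be a radial measure. For $G(r)=r^q$ with $q<0$ he proved that every nonzero finite measure is one, which settled a problem of Li, Ye and Zhu \cite{LYZ24}. The existence problem for other functions $G$ was left open, and so was uniqueness. For one non-homogeneous function, the radial measure gives the Gaussian cone measure of Shan, Hu and Xu \cite{SHX25}, who observed that it does not determine the set.

In this paper we treat the existence problem for all the functions $G$ admitted in \cite{Sch26}. We then determine for which families $G(r^N)$, $N>0$, the solution is always unique.

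\section{Radial measures and the main results}\label{sec2}

Our notation mostly follows \cite{Sch26}. Let $n\ge2$, and let $C\subset\R^n$ be a pointed closed convex cone with interior points, with dual cone $C^\circ=\{x:\langle x,y\rangle\le0\ \forall y\in C\}$. We put
$$\Omega_C:=\Sn\cap{\rm int}\,C,\qquad \Omega_{C^\circ}:=\Sn\cap{\rm int}\,C^\circ,\qquad U:={\rm cl}\,\Omega_{C^\circ}.$$
Spherical Lebesgue measure is denoted by $\sigma$, or by $\D v$ in integrals, and $\omega$ is the total measure of ${\mathbb S}^{n-2}$. All measures are Borel measures, and $|\mu|$ is the total mass of $\mu$. The distance of $v\in\Omega_C$ from the boundary of $C$ is $d(v):=\min_{u\in U}|\langle u,v\rangle|$.

The set $ps(C)$ of $C$-{\em pseudo-cones} consists of the nonempty closed convex sets $K\subset C$ with $o\notin K$ and $K+C=K$. For such a set, $b(K)$ is its distance from $o$, and
$$\rho_K(v):=\min\{r>0:rv\in K\},\qquad \oh_K(u):=\inf_{x\in K}|\langle x,u\rangle|$$
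for $v\in\Omega_C$ and $u\in C^\circ$. We call $v\in\Omega_C$ {\em regular} for $K$ if $K$ has only one outer unit normal vector at $\rho_K(v)v$. This vector is denoted by $\alpha_K(v)$ and belongs to $U$. Almost all $v$ are regular.

A function $G:(0,\infty)\to(0,\infty)$ is {\em admissible} if it is continuously differentiable and strictly decreasing, and
$$F(r):=-rG'(r)$$
is bounded on $[a,\infty)$ for each $a>0$. These are the assumptions of \cite{Sch26}. The function $F$ may oscillate and may have zeros, though it cannot vanish on an interval. Subtracting a constant from $G$ does not change $F$, so we always assume that $G(r)\to0$ as $r\to\infty$. Let $\nu_{F,K}$ be the measure with density $F\circ\rho_K$ on $\Omega_C$. The {\em $F$-radial measure} of $K$ is the finite measure
$$\mu_{F,K}:=\alpha_K{}_\sharp\,\nu_{F,K}$$
on $U$. It is the derivative measure of $J_G(K):=\int_{\Omega_C}G(\rho_K(v))\,\D v$.

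\begin{theorem}\label{T1}
Let $G$ be admissible, and let $\mu$ be a nonzero finite measure on $U$. There is $K\in ps(C)$ with $\mu_{F,K}=\mu$ if and only if there is $L\in ps(C)$ with $\mu_{F,L}\ge\mu$.
\end{theorem}

In particular, the numbers $\lambda>0$ for which $\lambda\mu$ is an $F$-radial measure form an interval with left endpoint $0$. The next theorem, which rests on Theorem \ref{T1}, shows that this interval is never empty and gives conditions that can be read off from $G$. Put
$$B_\delta:=\{v\in\Omega_C:d(v)\ge\delta\},\qquad \Delta(G):=\sup_{r>0}\,\bigl(G(r)-G(2r)\bigr).$$

\begin{theorem}\label{T2}
Let $G$ be admissible. A nonzero finite measure $\mu$ on $U$ is an $F$-radial measure if
\begin{equation}\label{2.1}
|\mu|\,\log\frac{R}{\delta^2r}<\sigma(B_\delta)\bigl(G(r)-G(R)\bigr)
\end{equation}
for some $0<\delta<1$ and $0<r<R$. Moreover:

{\rm(a)} Every nonzero finite measure on $U$ is an $F$-radial measure if and only if $\Delta(G)=\infty$.

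{\rm(b)} There is $\gamma>0$, depending only on $C$, such that $0<|\mu|<\gamma\Delta(G)$ is sufficient for $\mu$ to be an $F$-radial measure. If $n\ge3$, then $0<|\mu|\le2\omega\Delta(G)$ is necessary.

{\rm(c)} If $F$ is strictly decreasing, then $\mu$ is an $F$-radial measure if and only if $0<|\mu|<F(0+)\sigma(\Omega_C)$.
\end{theorem}

Part (a) contains the existence theorem of \cite{Sch26}. For uniqueness, it is natural to consider with $G$ the admissible functions $G(r^N)$, $N>0$. The negative powers form one such family.

\begin{theorem}\label{T3}
For an admissible function $G$, the following are equivalent.

{\rm(i)} For every cone $C\subset\R^n$ as above and every $N>0$, a $C$-pseudo-cone is uniquely determined by its radial measure with respect to $r\mapsto G(r^N)$.

{\rm(ii)} $F$ is strictly decreasing, and $G^{n-1}/F^{n-2}$ is non-increasing.

For $n=2$, uniqueness with respect to the single function $G$ holds for all $C$ if and only if $F$ is strictly decreasing.
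\end{theorem}

Condition (ii) holds for $G(r)=r^q$, $q<0$, so the uniqueness question at the end of \cite{Sch26} has an affirmative answer. The other example named in \cite{Sch26}, $G(r)=e^{-r}$, behaves differently. It is covered by Theorem \ref{T4} in Section \ref{sec8}.

The difficulty in Theorem \ref{T1} is that a solution need not contain $L$, as the powers show. A barrier argument would require a pseudo-cone $K_0\supseteq L$ with $\mu_{F,K_0}\le\mu$, whereas radial measures are known to be small only far from the origin. We construct a connected set of pseudo-cones whose radial measures are multiples of $\mu$. If none of these multiples equals $\mu$, we obtain a candidate for $K_0$ close to the origin. This alternative goes back to the work of Amann, Ambrosetti and Mancini \cite{AAM78} on semilinear elliptic equations. In our situation, closeness to the origin does not by itself imply $K_0\supseteq L$, since $\rho_{K_0}/\rho_L$ may be unbounded. The inclusion comes from the comparison principle of Section \ref{sec4}.

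\section{Preliminaries}\label{sec3}

We write $\mu_K,\nu_K,J$ for $\mu_{F,K},\nu_{F,K},J_G$, and
$$\varphi_K:=\log\rho_K,\qquad c(u,v):=-\log|\langle u,v\rangle|,\qquad S_\mu(K):=\int_U\log\oh_K\,\D\mu .$$
The last quantity may be $-\infty$. For $K\in ps(C)$ we have
\begin{equation}\label{3.1}
\oh_K(u)=\inf_{v\in\Omega_C}\rho_K(v)|\langle u,v\rangle|,\qquad \rho_K(v)=\max_{u\in U}\frac{\oh_K(u)}{|\langle u,v\rangle|},
\end{equation}
and the maximum is attained precisely at the outer unit normal vectors at $\rho_K(v)v$. Thus $\oh_K$ is upper semicontinuous on $U$; continuity at the boundary of $U$ will not be needed. Since $\oh_K\le b(K)$ on $U$,
\begin{equation}\label{3.2}
b(K)\le\rho_K(v)\le b(K)/d(v).
\end{equation}
The function $\log d$ is integrable over $\Omega_C$, because $\sigma(\{d<\delta\})=O(\delta)$. Hence $\varphi_K$ is integrable. Also $\oh_K(\alpha_K(v))\ge b(K)d(v)$, and therefore
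\begin{equation}\label{3.3}
S_\mu(K)\mbox{ is finite if }\mu\le\mu_K.
\end{equation}

For a bounded function $h:U\to[0,\infty)$, not identically zero, the Wulff shape
$$[h]:=\{x\in C:|\langle x,u\rangle|\ge h(u)\ \forall u\in U\}$$
is a $C$-pseudo-cone, with $\oh_{[h]}\ge h$ and $\rho_{[h]}(v)=\sup_uh(u)/|\langle u,v\rangle|$. For $0<t<1$ we define the logarithmic combination $(K,L)_t:=[\oh_K^{\,1-t}\oh_L^{\,t}]$.

Along a great circle arc in $\Omega_C$, parametrized by arc length $s$, the function $|\langle u,\cdot\rangle|$ has the form $a\cos(s-s_0)$. Hence
\begin{equation}\label{3.4}
\frac{\D^2}{\D s^2}\,c(u,v(s))\ge1 .
\end{equation}
By (\ref{3.1}), $\varphi_K$ is strictly convex along these arcs. Its level sets are therefore null sets, and $\rho_K$ maps each open cap in $\Omega_C$ onto a nondegenerate interval. It follows that $\nu_K$ has {\em full support}, that is, it is positive on nonempty open sets. The function $\varphi_K$ is locally Lipschitz, and by (\ref{3.1}) its gradient at almost every $v$ is the gradient of $c(\alpha_K(v),\cdot)$ at $v$.

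We fix $z\in\Omega_C$, and write $K_j\to K$ if $\rho_{K_j}\to\rho_K$ pointwise. The functions $1/\rho_K$, extended homogeneously of degree one, are exactly the positive concave functions on ${\rm int}\,C$ with this homogeneity. By (\ref{3.2}) and the selection theorem for concave functions, a sequence for which $b(K_j)$ is bounded and bounded away from $0$ has a convergent subsequence. In particular, $K\mapsto1/\rho_K$ identifies
$$\X:=\{K\in ps(C):\rho_K(z)=1\}$$
with a compact convex subset of $L^1(\Omega_C)$, having the same convergent sequences.

If $K_j\to K$ and $u_j\to u$, then $\limsup\oh_{K_j}(u_j)\le\oh_K(u)$ by (\ref{3.1}). Consequently, every accumulation point of $(\alpha_{K_j}(v))_j$ is a normal vector of $K$ at $\rho_K(v)v$, so that $\alpha_{K_j}\to\alpha_K$ almost everywhere. By Fatou's lemma, $S_\mu$ is upper semicontinuous. By dominated convergence, $J(K)$ and $|\mu_K|$ are continuous in $K$.

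Part (a) of the following lemma is from \cite[Lemma 1 and Theorem 1]{Sch26}, and its idea is from \cite{HLYZ16}. For $a\ge0$, let $G_a(r):=G(\max\{r,a\})$ and $J_a(K):=\int_{\Omega_C}G_a(\rho_K)\,\D v$.

\begin{lemma}\label{L1}
{\rm(a)} Let $w:U\to\R$ be continuous and $K_t=[\oh_Ke^{tw}]$. Then $|\varphi_{K_t}-\varphi_K|\le|t|\max|w|$, and for regular $v$,
$$\frac{\D}{\D t}\varphi_{K_t}(v)\Big|_{t=0}=w(\alpha_K(v)).\qquad\mbox{Hence}\qquad \frac{\D}{\D t}J(K_t)\Big|_{t=0}=-\int_Uw\,\D\mu_K.$$
{\rm(b)} Let $P,Q\in ps(C)$ with $Q\subseteq e^{-\tau}P$ for some $\tau\ge0$. Then
$$\limsup_{t\downarrow0}\frac{J_a((P,Q)_t)-J_a(P)}{t}\le\int_{\{\rho_P\ge a\}}\Bigl(\log\frac{\oh_P}{\oh_Q}\Bigr)\circ\alpha_P\;\D\nu_P.$$
\end{lemma}

\begin{proof}
(a) The first estimate is clear. The supremum defining $\rho_{K_t}(v)$ is attained at some $u_t$, and $tw(u_0)\le\varphi_{K_t}(v)-\varphi_K(v)\le tw(u_t)$. As $t\to0$, we have $\oh_K(u_t)/|\langle u_t,v\rangle|\to\rho_K(v)$, so upper semicontinuity gives $u_t\to u_0=\alpha_K(v)$. The formula for $J$ follows by dominated convergence.

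(b) Let $y(v)\le\tau$ be the integrand on the right. Testing with $u=\alpha_P(v)$ gives $\rho_{(P,Q)_t}\ge\rho_Pe^{-ty}$. The quotients $(G_a(\rho_Pe^{-ty})-G_a(\rho_P))/t$ are at most $\tau\sup\{F(r):r\ge e^{-\tau}b(P)\}$. They tend to $yF(\rho_P)$ where $\rho_P>a$, and to $0$ where $\rho_P<a$. Now apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{L2}
Let $L\subseteq K$ be $C$-pseudo-cones and $Z:=\{u\in U:\oh_K(u)=\oh_L(u)\}$. If $v$ is regular for both, then $\alpha_L(v)\in Z$ holds if and only if $\rho_K(v)=\rho_L(v)$, and in this case $\alpha_K(v)=\alpha_L(v)$. In particular, $\mu_L\le\mu_K$ on Borel subsets of $Z$.
\end{lemma}

\begin{proof}
If $u=\alpha_L(v)\in Z$, then $\rho_L(v)=\oh_K(u)/|\langle u,v\rangle|\le\rho_K(v)\le\rho_L(v)$. Conversely, a hyperplane supporting $K$ at a point of $L$ also supports $L$.
\end{proof}

The next lemma says that, for given distance from $o$, the total radial measure is at most that of a halfspace.

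\begin{lemma}\label{L3}
For $K\in ps(C)$ and $b=b(K)$,
$$|\mu_K|\le\omega\int_0^\infty F(be^\tau)k(\tau)\,\D\tau,\qquad k(\tau):=e^{-\tau}(1-e^{-2\tau})^{(n-3)/2}.$$
The right side tends to $0$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $bv_*$ be the point of $K$ nearest to $o$; then $\langle x,v_*\rangle\ge b$ on $K$. Fix a unit vector $\xi\perp v_*$. On the interval of those $\theta\in(0,\pi/2)$ for which $v(\theta)=v_*\cos\theta+\xi\sin\theta\in\Omega_C$, write $\rho_K(v(\theta))=be^{\tau(\theta)}$. Then $e^\tau\cos\theta\ge1$, that is, $\sin\theta\le(1-e^{-2\tau})^{1/2}$. Since $K$ contains the segments from $bv_*$ to the points $be^{\tau(\theta)}v(\theta)$, the function $e^\tau\cos\theta$ is non-decreasing. So $\tau$ is increasing.

Where $\tau$ is differentiable, the tangent line of the curve $be^{\tau(\theta)}v(\theta)$ has distance $be^\tau(1+\tau'^2)^{-1/2}$ from $o$. It separates $o$ from $bv_*$, hence $\tau'\ge(e^{2\tau}-1)^{1/2}$. The two estimates give $\sin^{n-2}\theta\le k(\tau)\tau'$, and integration in polar coordinates about $v_*$ yields the inequality.

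For $b\ge1$ and any $\eta>0$, the integral is at most $\sup_{[1,\infty)}F\cdot\int_0^\eta k+G(b)\sup_{[\eta,\infty)}k$. Since $k$ is integrable, the last assertion follows.
\end{proof}

Finally, we quote a result of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite[Sections 4--6]{CMS01}, valid under nonnegative Ricci curvature. Let $m:=n-1$, and let $p_0,p_1\ge0$ be functions on $\Omega_C$ with the same finite positive integral. There is a Borel map $T:\Omega_C\to\Omega_C$ with $T_\sharp(p_0\sigma)=p_1\sigma$ and the following property. For $0<t<1$, let $T_tv$ divide the shortest arc from $v$ to $Tv$ in the ratio $t:(1-t)$. Then $T_t{}_\sharp(p_0\sigma)$ has a density $p_t$, and for $p_0\sigma$-almost all $v$,
\begin{equation}\label{3.5}
p_t(T_tv)^{-1/m}\ge(1-t)p_0(v)^{-1/m}+t\,p_1(Tv)^{-1/m}.
\end{equation}
(For $m=1$, $T$ is the monotone rearrangement.) In particular,
\begin{equation}\label{3.6}
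p_t(T_tv)\le p_0(v)^{1-t}p_1(Tv)^t.
\end{equation}
Applied to normalized indicator functions, this gives
\begin{equation}\label{3.7}
\sigma(A)\ge\sigma(A_0)^{1-t}\sigma(A_1)^t
\end{equation}
for Borel sets $A_0,A_1,A\subseteq\Omega_C$ such that $A$ contains all points dividing a shortest arc from $A_0$ to $A_1$ in the ratio $t:(1-t)$.

\section{A comparison principle}\label{sec4}

Let $V(K):=\sigma(K\cap\Omega_C)$. We fix $\varepsilon>0$, depending only on $C$ and $z$, so small that
$$V(C+2\varepsilon z)\ge e^{-1/2}\sigma(\Omega_C).$$
We show that, near the apex, $V$ is concave under logarithmic combination. Log-concavity would not suffice, because we have to integrate over all radii against an arbitrary weight.

\begin{lemma}\label{L4}
If $K_0,K_1\in ps(C)$ both contain $\varepsilon z$, then
$$V((K_0,K_1)_t)\ge(1-t)V(K_0)+tV(K_1)\quad\mbox{for }0<t<1.$$
\end{lemma}

\begin{proof}
Let $(u_j)$ be a dense sequence in $\Omega_{C^\circ}$. The normal vectors $u_j$ suffice to define the Wulff shape $(K_0,K_1)_t$. Indeed, the functions $\oh_{K_i}$ are homogeneous, they are continuous on ${\rm int}\,C^\circ$, and $\oh_{K_i}(u+su_1)\ge\oh_{K_i}(u)$ for $u\in U$ and $s>0$.

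Fix $l\in{\mathbb N}$. For $y\in[0,\infty)^l$, let
$$V_l(y):=\sigma(\{v\in\Omega_C:|\langle u_j,v\rangle|\ge y_j,\ j=1,\dots,l\}),\qquad W:=-\log V_l.$$
The point dividing an arc from $v_0$ to $v_1$, of length $\theta$, in the ratio $t:(1-t)$ is
$$\frac{\sin(1-t)\theta}{\sin\theta}\,v_0+\frac{\sin t\theta}{\sin\theta}\,v_1,$$
and the coefficients are at least $1-t$ and $t$. Hence $W$ is convex, by (\ref{3.7}). It is non-decreasing in each variable.

Put $y^i_j:=\oh_{K_i}(u_j)>0$ and $y_j:=(y_j^0)^{1-t}(y_j^1)^t$. The $j$th coordinates of $y^0,y^1,y,2y$ are at most $2\varepsilon|\langle u_j,z\rangle|$. By the choice of $\varepsilon$, the values of $W$ at these four points lie in $[W(0),W(0)+\frac12]$. In particular, $W$ is finite near $y$ and has a subgradient $\xi$ there, with $\xi_j\ge0$. The numbers $\pi_j:=\xi_jy_j$ satisfy
$$\sum_j\pi_j\le W(2y)-W(y)\le\tfrac12.$$
Let $Y_i:=\sum_j\pi_j\log(y^i_j/y_j)$, so that $(1-t)Y_0+tY_1=0$. Jensen's inequality, with the weights $2\pi_j$ and $1-2\sum\pi_j$, gives
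$$\tfrac12(e^{2Y_i}-1)\le\sum_j\pi_j\Bigl(\frac{y^i_j}{y_j}-1\Bigr)=\langle\xi,y^i-y\rangle\le W(y^i)-W(y)\le\tfrac12.$$
Thus $e^{2Y_i}\le2$ and $V_l(y^i)\le V_l(y)\chi(Y_i)$, where $\chi(Y):=\exp\bigl(\frac12(1-e^{2Y})\bigr)$. Since $\chi''=e^{2Y}(e^{2Y}-2)\chi$, the function $\chi$ is concave where $e^{2Y}\le2$. Therefore
$$(1-t)V(K_0)+tV(K_1)\le(1-t)V_l(y^0)+tV_l(y^1)\le V_l(y)\chi(0)=V_l(y).$$
As $l\to\infty$, the right side decreases to $V((K_0,K_1)_t)$.
\end{proof}

\begin{lemma}\label{L5}
Let $K,L\in ps(C)$ satisfy $\rho_K(z)\le\varepsilon b(L)$ and $\mu_K\le\lambda\mu_L$ with some $\lambda<1$. Then $L\subseteq K$.
\end{lemma}

\begin{proof}
Put $a:=b(L)$. By Fubini's theorem,
$$J_a(P)=\int_a^\infty V(r^{-1}P)\,\frac{F(r)}{r}\,\D r\quad\mbox{for }P\in ps(C).$$
If $P\supseteq K$ and $r\ge a$, then $\varepsilon z\in r^{-1}P$. Hence Lemma \ref{L4} gives $J_a((P,Q)_t)\ge(1-t)J_a(P)+tJ_a(Q)$ for $P,Q\supseteq K$. If, in addition, $Q\subseteq e^{-\tau}P$ for some $\tau\ge0$, then Lemma \ref{L1}(b) yields
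\begin{equation}\label{4.1}
J_a(Q)-J_a(P)\le\int_{\{\rho_P\ge a\}}\Bigl(\log\frac{\oh_P}{\oh_Q}\Bigr)\circ\alpha_P\;\D\nu_P.
\end{equation}

Let $M$ be the closed convex hull of $K\cup L$. It is a $C$-pseudo-cone with $\oh_M=\min\{\oh_K,\oh_L\}$. Define $w:U\to[0,\infty]$ by $w:=\log(\oh_K/\oh_L)$ where $\oh_K>\oh_L$, and $w:=0$ elsewhere. For almost all $v$ with $w(\alpha_L(v))>0$, Lemma \ref{L2} gives $\rho_M(v)=\rho_L(v)\ge a$ and $\alpha_M(v)=\alpha_L(v)$. So (\ref{4.1}) with $P=M$, $Q=K$ implies
$$\int_Uw\,\D\mu_L\le J_a(M)-J_a(K)<\infty.$$
Next we use (\ref{4.1}) with $P=K$ and $Q=M\cap e^{-\tau}K$. Since $\oh_Q\ge\oh_M$, the right side is at most $\int w\,\D\mu_K$. As $\tau\to\infty$, we have $\rho_Q\to\rho_M$, and we obtain
$$J_a(M)-J_a(K)\le\int_Uw\,\D\mu_K\le\lambda\int_Uw\,\D\mu_L.$$
Since $\lambda<1$, these integrals vanish. Thus $\oh_K(\alpha_K(v))\le\oh_L(\alpha_K(v))$ for $\nu_K$-almost all $v$, and for these $v$ we have $\rho_K(v)\le\rho_L(v)$ by (\ref{3.1}). As $\nu_K$ has full support, $\rho_K\le\rho_L$ everywhere.
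\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec5}

We first treat the case of two barriers in the right order.

\begin{lemma}\label{L6}
If $L\subseteq K_0$ are $C$-pseudo-cones with $\mu_{K_0}\le\mu\le\mu_L$, then $\mu=\mu_K$ for some $K\in ps(C)$ with $L\subseteq K\subseteq K_0$.
\end{lemma}

\begin{proof}
The functional $J+S_\mu$ is upper semicontinuous, and it is finite at $L$ by (\ref{3.3}). Let $K$ maximize it among the pseudo-cones between $L$ and $K_0$. Then $\oh_K>0$ holds $\mu$-almost everywhere.

Let $w\ge0$ be continuous and $t>0$. The set $K_t:=[\min\{\oh_Ke^{tw},\oh_L\}]$ lies between $L$ and $K$, and it contains $[\oh_Ke^{tw}]$. Therefore
$$0\ge J([\oh_Ke^{tw}])-J(K)+\int_U\min\{tw,\log(\oh_L/\oh_K)\}\,\D\mu.$$
Dividing by $t$ and letting $t\downarrow0$, we get $\int_{\{\oh_K<\oh_L\}}w\,\D\mu\le\int w\,\D\mu_K$. So $\mu\le\mu_K$ on $\{\oh_K<\oh_L\}$. On the complement, $\mu\le\mu_L\le\mu_K$ by Lemma \ref{L2}. Thus $\mu\le\mu_K$, and it remains to compare the total masses.

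Let $Z:=\{\oh_K=\oh_{K_0}\}$, and consider the competitors $K'_t:=K_0\cap e^{-t}K$. We have $S_\mu(K_t')\ge S_\mu(K)-t\mu(U\setminus Z)$ and $\rho_{K_t'}=\max\{\rho_{K_0},e^{-t}\rho_K\}$. The right derivative of $J(K_t')$ at $0$ is $\nu_K(\{\rho_K>\rho_{K_0}\})$, which equals $\mu_K(U\setminus Z)$ by Lemma \ref{L2}. Hence $\mu_K(U\setminus Z)\le\mu(U\setminus Z)$. The same lemma gives $\mu_K(Z)\le\mu_{K_0}(Z)\le\mu(Z)$.
\end{proof}

We also need a version of the Gauss image problem. For pseudo-cones, this problem was studied by Schneider \cite{Sch25a,Sch25b}; the functional below is of the type used by Oliker \cite{Oli07}. We give a proof, since $\mu$ may charge the boundary of $U$ and the density of $\nu$ may vanish on a set of positive measure.

\begin{lemma}\label{L7}
Let $\nu$ be a probability measure on $\Omega_C$ with bounded density and full support, and let $\mu$ be a probability measure on $U$. There is exactly one $K\in\X$ with $\alpha_K{}_\sharp\nu=\mu$.
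\end{lemma}

\begin{proof}
The functional $\Phi(K):=S_\mu(K)-\int\varphi_K\,\D\nu$ is invariant under dilatations and finite at $C+z$. By (\ref{3.2}) it is upper semicontinuous, so it has a maximizer $K\in\X$. For continuous $w$ and $t$ of either sign, Lemma \ref{L1}(a) gives
$$0\ge\Phi([\oh_Ke^{tw}])-\Phi(K)\ge t\int w\,\D\mu-t\int w\circ\alpha_K\,\D\nu+o(t).$$
Hence $\alpha_K{}_\sharp\nu=\mu$.

Let $K,K'$ be any two solutions. By (\ref{3.1}), with $u=\alpha_K(v)$,
$$\varphi_{K'}(v)-\log\oh_{K'}(u)\ge c(u,v)=\varphi_K(v)-\log\oh_K(u).$$
The middle term lies between $0$ and $-\log d(v)$. Integration shows that $\Phi(K)$ is finite and $\Phi(K')\le\Phi(K)$. By symmetry equality holds, and so $\alpha_K=\alpha_{K'}$ $\nu$-almost everywhere. Both maps are continuous on the set of vectors regular for $K$ and $K'$, and they agree on a dense subset of it. Hence they agree $\sigma$-almost everywhere. The locally Lipschitz function $\varphi_K-\varphi_{K'}$ then has zero gradient almost everywhere, and it vanishes at $z$. Thus $K=K'$.
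\end{proof}

We use the following form of the Leray--Schauder continuation principle (see Browder \cite{Bro60}). If $\X$ is a nonempty compact convex subset of a Banach space and $\Gamma:[s_0,s_1]\times\X\to\X$ is continuous, then $\{(s,K):\Gamma(s,K)=K\}$ has a connected subset meeting both $\{s_0\}\times\X$ and $\{s_1\}\times\X$.

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity is trivial. Suppose that $0\ne\mu\le\mu_L$, and put $s_0:=\varepsilon b(L)$. For $s>0$ and $K\in\X$, let $\lambda(s,K):=|\mu_{sK}|/|\mu|$. This is a positive continuous function. Since $b(sK)\ge s\,d(z)$, Lemma \ref{L3} provides $s_1>s_0$ with $\lambda(s_1,\cdot)<1$ on $\X$.

Let $\Gamma(s,K)\in\X$ be the pseudo-cone which Lemma \ref{L7} assigns to $\nu_{sK}/|\nu_{sK}|$ and $\mu/|\mu|$. The map $\Gamma$ is continuous. To see this, let $(s_j,K_j)\to(s,K)$, and let $P$ be the limit of a subsequence of $P_j:=\Gamma(s_j,K_j)$. The densities of $\nu_{s_jK_j}/|\nu_{s_jK_j}|$ converge pointwise and boundedly, and $\alpha_{P_j}\to\alpha_P$ almost everywhere along the subsequence. Hence $\alpha_P$ pushes $\nu_{sK}/|\nu_{sK}|$ forward to $\mu/|\mu|$, and $P=\Gamma(s,K)$ by uniqueness.

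Let $\Sigma$ be a connected set given by the continuation principle. For $(s,K)\in\Sigma$ we have
$$\mu_{sK}=\lambda(s,K)\,\mu.$$
If $\lambda$ takes the value $1$ on $\Sigma$, we are done. Otherwise $\lambda<1$ on all of $\Sigma$, by connectedness and the choice of $s_1$. Choose $(s_0,K)\in\Sigma$ and put $K_0:=s_0K$. Then $\rho_{K_0}(z)=\varepsilon b(L)$ and $\mu_{K_0}=\lambda\mu\le\lambda\mu_L$ with $\lambda<1$. Lemma \ref{L5} gives $L\subseteq K_0$, and Lemma \ref{L6} gives a pseudo-cone with radial measure $\mu$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec6}

Assume (\ref{2.1}), and put $B:=B_\delta$, $t_0:=\log(\delta^2r)$, $t_1:=\log R$ and $s(K):=S_\mu(K)/|\mu|$. Note that $s(K)\le\log b(K)$. We maximize
$$\Phi(K,t):=\int_BG(\rho_K)\,\D v+|\mu|\,t$$
over the pairs with $K\in ps(C)$, $t_0\le t\le t_1$ and $s(K)\ge t$. Such pairs exist for each $t\in[t_0,t_1]$, as the dilates of $C+z$ show.

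Given such a pair, let $\widehat K:=[\max\{\oh_K,\delta b(K)\}]$. On $B$ we have $\rho_{\widehat K}=\rho_K\le b(K)/\delta$, and $s(\widehat K)\ge\max\{t,\log(\delta b(K))\}$. Replacing $K$ by $e^{t-s(\widehat K)}\widehat K$ therefore does not decrease $\Phi$, and it achieves
\begin{equation}\label{6.1}
s(K)=t,\qquad e^t\le b(K)\le\rho_K\le\delta^{-2}e^t\quad\mbox{on }B.
\end{equation}
By compactness and the upper semicontinuity of $s$, there is a maximizing pair $(K,t)$. By (\ref{6.1}) for $t_0$, the maximum is at least $\sigma(B)G(r)+|\mu|t_0$. A pair with $t=t_1$ gives at most $\sigma(B)G(R)+|\mu|t_1$, which is smaller by (\ref{2.1}). Hence $t<t_1$.

For continuous $w\ge0$ and small $\tau>0$, the pair $\bigl([\oh_Ke^{\tau w}],\,t+\tau|\mu|^{-1}\int w\,\D\mu\bigr)$ is thus a competitor. Lemma \ref{L1}(a) gives
$$\int_Uw\,\D\mu\le\int_Bw\circ\alpha_K\,\D\nu_K\le\int_Uw\,\D\mu_K.$$
So $\mu\le\mu_K$, and $\mu$ is an $F$-radial measure by Theorem \ref{T1}.

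For (b), fix $\delta$ with $\sigma(B_\delta)>0$ and take $R=2r$ in (\ref{2.1}). This gives the sufficient condition with $\gamma=\sigma(B_\delta)/\log(2\delta^{-2})$. For every $b>0$,
\begin{equation}\label{6.2}
\int_0^\infty F(be^\tau)e^{-\tau}\,\D\tau\le\sum_{j\ge0}2^{-j}\bigl(G(2^jb)-G(2^{j+1}b)\bigr)\le2\Delta(G).
\end{equation}
If $n\ge3$, then $k(\tau)\le e^{-\tau}$, so Lemma \ref{L3} gives the necessary condition.

This also proves (a), except for the case $n=2$, $\Delta(G)<\infty$. In that case, take $u_1,u_2\in U$ at angle $2\beta>0$, and let $\theta_i(v)$ be the angle between $v$ and $-u_i$. If $\alpha_K(v_i)=u_i$ for $i=1,2$, then (\ref{3.1}) gives
$$\cos\theta_1(v_1)\cos\theta_2(v_2)\le\cos\theta_2(v_1)\cos\theta_1(v_2).$$
Since $\theta_1+\theta_2\ge2\beta$, the angles $\theta_1(v_1)$ and $\theta_2(v_2)$ cannot both be less than $\beta$. So for one index $i$ we have $\theta_i\ge\beta$ on $\alpha_K^{-1}(\{u_i\})$. With the substitution $\cos\theta=e^{-\tau}$ and (\ref{6.2}), either this set is empty or
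$$\mu_K(\{u_i\})\le2\int_\beta^{\pi/2}F\Bigl(\frac{\oh_K(u_i)}{\cos\theta}\Bigr)\D\theta\le\frac{4\Delta(G)}{\sin\beta}.$$
A measure with larger atoms at both $u_1$ and $u_2$ is therefore not a radial measure.

In (c), necessity follows from $F\circ\rho_K<F(0+)$. For sufficiency, choose $\delta$ with $|\mu|<F(0+)\sigma(B_\delta)$. Since $G(r)/\log(1/r)\to F(0+)$ as $r\to0$, condition (\ref{2.1}) holds for $R=1$ and small $r$. \qed

\section{Proof of Theorem \ref{T3}}\label{sec7}

We write $g(t):=G(e^t)$, $f(t):=F(e^t)=-g'(t)$ and, if $f>0$,
$$H:=g^m/f^{m-1},\qquad m=n-1.$$
The monotonicity of $H$ is McCann's condition \cite{McC97} for the displacement convexity of an associated internal energy. The first half of the proof adapts the approach to moment measures of Santambrogio \cite{San16}; see also \cite{HS20}.

\medskip
{\em Sufficiency.} Assume (ii). Then $f$ decreases strictly to $0$, and $g$ is strictly convex. On the half-line of the numbers $\ell=f(s)^{-1/m}$, $s\in\R$, define
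$$\Psi(\ell):=\max_{\tau\in\R}\bigl(-\tau-\ell^mg(\tau)\bigr)=-s-g(s)/f(s).$$
The maximizer $s$ is a continuous increasing function of $\ell$. Hence $\Psi'(\ell)=-m\ell^{m-1}g(s)=-mH(s)^{1/m}$, and $\Psi$ is decreasing and convex.

Let $\mu_{K_0}=\mu_{K_1}=\mu$. Write $\varphi_i,\nu_i$ for $\varphi_{K_i},\nu_{K_i}$, and put $E_i:=J(K_i)+\int\varphi_i\,\D\nu_i$. We apply (\ref{3.5}) to $p_i:=f\circ\varphi_i$. For $\nu_0$-almost all $v$,
\begin{align*}
-\varphi_0(T_tv)-\frac{g(\varphi_0(T_tv))}{p_t(T_tv)}&\le\Psi\bigl(p_t(T_tv)^{-1/m}\bigr)\\
&\le(1-t)\Psi\bigl(p_0(v)^{-1/m}\bigr)+t\Psi\bigl(p_1(Tv)^{-1/m}\bigr).
\end{align*}
The $\nu_0$-integral of the last expression is $-(1-t)E_0-tE_1$. That of the fraction on the left is $\int_{\{p_t>0\}}g(\varphi_0)\,\D v\le J(K_0)$. Therefore
$$E_1-E_0\le\int\frac{\varphi_0(T_tv)-\varphi_0(v)}{t}\,\nu_0(\D v).$$
As $t\downarrow0$, the integrand decreases, and it is bounded above by the integrable function $\varphi_0\circ T-\varphi_0$. For almost all $v$, its limit is the derivative of $c(u,T_tv)$ at $t=0$, where $u=\alpha_{K_0}(v)$. Let $\theta(v)$ be the angle between $v$ and $Tv$. By (\ref{3.4}) and (\ref{3.1}), this derivative is at most
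$$c(u,Tv)-c(u,v)-\tfrac12\theta^2\le\varphi_1(Tv)-\log\oh_{K_1}(u)-\varphi_0(v)+\log\oh_{K_0}(u)-\tfrac12\theta^2.$$
Monotone convergence now gives
$$J(K_1)+S_\mu(K_1)+\tfrac12\int\theta^2\,\D\nu_0\le J(K_0)+S_\mu(K_0),$$
where all terms are finite by (\ref{3.3}). Since $K_0$ and $K_1$ can be interchanged, $\theta=0$ almost everywhere. Thus $\nu_0=\nu_1$, and the injectivity of $F$ gives $K_0=K_1$.

\medskip
{\em Necessity.} We use circular cones $C$ with unit axis vector $z$ and half-angle $\beta$. First assume uniqueness only for $N=1$. The radial measure of $\{x\in C:\langle x,z\rangle\ge b\}$ is concentrated at $-z$ and has mass
$$M_\beta(b)=\int_{\Omega_C}F(b/\langle v,z\rangle)\,\D v.$$
The function $M_\beta$ is positive, continuous and injective, and it tends to $0$ at infinity by Lemma \ref{L3}. So it is strictly decreasing. Dividing by $\sigma(\Omega_C)$ and letting $\beta\to0$, we see that $F$ is non-increasing. If $F$ were constant on an interval, then for small $\beta$ the function $M_\beta$ would be constant on a smaller interval. Hence $F$ is strictly decreasing. For $n=2$, the second condition in (ii) is automatic, and all assertions are proved.

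Let $m\ge2$, assume (i), and suppose that $H$ is not non-increasing. We have
$$\bigl(g^{-1/(m-1)}\bigr)'=\tfrac1{m-1}H^{-1/(m-1)},$$
and a positive nonconstant function on $\R$ cannot be concave. So $H$ is not non-decreasing either. Hence there are $t_1<t_2<t_3$ and a number $H_*$ such that $H(t_2)-H_*$ is nonzero, and $H(t_1)-H_*$, $H(t_3)-H_*$ both have the opposite sign.

For $(a,t)$ in the rectangle ${\mathcal R}:=[\frac12,2]\times[t_1,t_3]$, put $x:=(a/f(t))^{1/m}$, and fix $x_*>\max_{\mathcal R}x$. For small $\eta>0$, let
$$\beta:=\eta x_*<\pi/4,\qquad N:=\eta^{-3/2},\qquad r:=\eta x.$$
Denoting by $\theta$ the angle between $v$ and $z$, we define $K=K(a,t)$ by
$$\varphi_K(v)=\frac tN+\max\Bigl\{\log\frac{\cos r}{\cos\theta},\ \log\frac{\cos(r+\pi/4)}{\cos(\theta+\pi/4)}\Bigr\}.$$
This is a Wulff shape, whose normal vectors are $-z$ and the unit vectors at angle $\pi/4$ from $-z$. The first term is the larger one exactly for $\theta<r$. Different values of $t$ give different sets, since $\varphi_K=t/N$ on the edge $\theta=r$.

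With respect to $G(\,\cdot^{\,N})$, the density of $\nu_K$ is $Nf(N\varphi_K)$. By rotational symmetry, the radial measure of $K$ is determined by the masses $M_0$ and $M_1$ of the regions $\theta<r$ and $\theta>r$. In the first region $N\varphi_K=t+O(\eta^{1/2})$. Hence, as $\eta\to0$,
$$A_\eta:=\frac{mM_0}{\omega N\eta^m}\to x^mf(t)=a$$
uniformly on ${\mathcal R}$. In the second region we substitute $\tau=N\varphi_K-t$, so that $\D\tau=N\tan(\theta+\pi/4)\,\D\theta$, and obtain
$$M_1=\omega\int_0^{\tau_*}f(t+\tau)\sin^{m-1}\theta\,\cot(\theta+\pi/4)\,\D\tau.$$
Here $\tau_*\ge\eta^{-1/2}(x_*-x)$ and $x\le\theta/\eta\le\min\{x_*,\,x+\tau\eta^{1/2}\}$. After division by $\eta^{m-1}$, the integrand is at most $x_*^{m-1}f(t_1+\tau)$, which is integrable. Therefore, again uniformly,
$$D_\eta:=\frac{M_1}{\omega\eta^{m-1}}\to x^{m-1}g(t).$$
The continuous maps $(A_\eta,D_\eta^m/A_\eta^{m-1})$ thus converge uniformly on ${\mathcal R}$ to the map $(a,t)\mapsto(a,H(t))$. For small $\eta$, the Poincar\'e--Miranda theorem shows that the value $(1,H_*)$ is attained at a point with $t<t_2$ and at a point with $t>t_2$. The corresponding two pseudo-cones have the same radial measure, which contradicts (i). \qed

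\section{The log-concave case}\label{sec8}

We now assume that $\log g$ is concave, where again $g(t)=G(e^t)$. This holds for $G(r)=e^{-r}$ and for the negative powers. It also holds whenever $f$ is log-concave, in particular for $F(r)=r^ne^{-r^2/2}$, which gives a multiple of the Gaussian cone measure of \cite{SHX25}. In this case, all solutions for all multiples of a given measure are described by one function of one variable.

\begin{theorem}\label{T4}
Let $G$ be admissible, with $\log G(e^t)$ concave, and let $\mu$ be a probability measure on $U$. For each $s\in\R$, the supremum
$$I(s):=\sup\Bigl\{J_G(K):K\in ps(C),\ \int_U\log\oh_K\,\D\mu\ge s\Bigr\}$$
is attained at exactly one pseudo-cone $K_s$, and different $s$ give different $K_s$. The function $I$ is continuously differentiable. We have $\mu_{F,K}=\lambda\mu$ if and only if $K=K_s$ and $\lambda=-I'(s)$ for some $s$.
\end{theorem}

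The proof uses a logarithmic Brunn--Minkowski inequality, obtained by the transport proof of the Pr\'ekopa--Leindler inequality as in \cite{CMS01}.

\begin{lemma}\label{L8}
If $\log g$ is concave, then $J((P,Q)_t)\ge J(P)^{1-t}J(Q)^t$ for $P,Q\in ps(C)$ and $0<t<1$. If equality holds and $J(P)=J(Q)$, then $P=Q$.
\end{lemma}

\begin{proof}
Let $T$ belong to $p_0:=g(\varphi_P)/J(P)$ and $p_1:=g(\varphi_Q)/J(Q)$, and let $\theta(v)$ be the angle between $v$ and $Tv$. For $M:=(P,Q)_t$, (\ref{3.1}) and (\ref{3.4}) give
$$\varphi_M(T_tv)\le(1-t)\varphi_P(v)+t\varphi_Q(Tv)-\tfrac12t(1-t)\theta(v)^2.$$
Since $g$ is strictly decreasing and log-concave, (\ref{3.6}) yields
$$\frac{g(\varphi_M(T_tv))}{p_t(T_tv)}\ge J(P)^{1-t}J(Q)^t$$
almost everywhere, with strict inequality where $\theta>0$. The integral of the left side with respect to $p_0\sigma$ is at most $J(M)$. This proves the inequality, and equality forces $p_0=p_1$.
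\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Every competitor satisfies $b(K)\ge e^s$ and $J(K)\le\sigma(\Omega_C)G(b(K))$. So a maximizing sequence has a convergent subsequence, and its limit $K_s$ is a maximizer. We have $S_\mu(K_s)=s$, since otherwise a dilate would be better. Because
$$S_\mu((P,Q)_t)\ge(1-t)S_\mu(P)+tS_\mu(Q),$$
Lemma \ref{L8} shows that $K_s$ is unique and that $\log I$ is concave. For continuous $w$ and real $t$,
$$I\Bigl(s+t\int w\,\D\mu\Bigr)\ge J([\oh_{K_s}e^{tw}]),$$
with equality for $t=0$. Taking $w=1$, we see that the concave function $\log I$ is touched from below at $s$ by a function differentiable there. Hence $I$ is differentiable everywhere, and thus continuously differentiable. For general $w$, Lemma \ref{L1}(a) then gives $\mu_{K_s}=-I'(s)\mu$.

Conversely, let $\mu_K=\lambda\mu$. Then $\lambda>0$, and $s:=S_\mu(K)$ is finite by (\ref{3.3}). For $Q:=K_s\cap e^{-\tau}K$, Lemmas \ref{L8} and \ref{L1}(b) give
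$$J(K)\log\frac{J(Q)}{J(K)}\le\int_U\log\frac{\oh_K}{\oh_Q}\,\D\mu_K=\lambda\bigl(s-S_\mu(Q)\bigr)\le0.$$
Letting $\tau\to\infty$, we obtain $J(K_s)\le J(K)$, and hence $K=K_s$.
\end{proof}

Consider $G(r)=e^{-r}$. As $s\to\infty$, we have $b(K_s)\to\infty$. As $s\to-\infty$, the dilates of $C+z$ show that $I(s)\to\sigma(\Omega_C)$, so $b(K_s)\to0$. By Lemma \ref{L3}, the positive function $-I'(s)=|\mu_{K_s}|$ tends to $0$ in both cases. Let $\lambda^*$ be its maximum. Then the equation $\mu_{F,K}=\lambda\mu$ has at least two solutions for $0<\lambda<\lambda^*$, at least one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$.

Two questions remain. For general $G$, Theorem \ref{T1} describes the attainable multiples of $\mu$ by a domination condition, and we have no formula for them as explicit as that of Theorem \ref{T4}. For $n\ge3$, we do not know the exact condition for uniqueness with respect to a single function $G$, as opposed to the family $G(r^N)$.

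\end{document}
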